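\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\fd}{\dim_{\mathrm F}}
\newcommand{\fs}{\dim_{\mathrm F}^{\theta}}
\newcommand{\spt}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The sharp Fourier dimension threshold]{The sharp Fourier dimension threshold for distance sets of full Hausdorff dimension}
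\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser and Pham proved that, in every ambient dimension, Fourier dimension at least $2$ forces a distance set of Hausdorff dimension $1$. They conjectured that Fourier dimension $1$ is enough. We show that the constant $2$ cannot be lowered at all. There are infinitely many $d$ such that, for every $s<2$, some compact subset of $\R^d$ has Fourier dimension at least $s$ and a distance set of Hausdorff dimension strictly less than $1$. The previous examples reached only $s<1/2$. Our sets lie on a manifold, built from a Clifford system, on which squared Euclidean distance is a quadratic function of a Lorentzian inner product.
\\ \\
\emph{Mathematics Subject Classification 2020}: 28A80, 42B10, 28A78, 42B20.
\\
\emph{Key words and phrases}: distance sets, Fourier dimension, Fourier spectrum, Clifford systems, Bohr sets.
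\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The distance set problem and summary of results}

For $E\subseteq\R^d$ let $D(E)=\{|x-y|:x,y\in E\}$. Falconer \cite{Fal} asked how large $E$ has to be for $D(E)$ to be large. Using neighbourhoods of lattices, he found compact sets of any Hausdorff dimension below $d/2$ with $\hd D(E)<1$. His conjecture that dimension greater than $d/2$ gives $D(E)$ positive length was recently proved by OpenAI \cite{OAI}; see also \cite{BIY,ILLLR}.

Lattice examples have very large Fourier coefficients, so one may ask how much Fourier decay forces a large distance set. For a long time the best answer was Mattila's \cite{Mat}: Fourier dimension $d/2$ implies $\hd D(E)=1$. Fraser and Pham \cite{FP} discovered that the answer stays bounded as $d$ grows:
\begin{equation}\label{eq:FP}
\fd E\ge 2\quad\Longrightarrow\quad \hd D(E)=1 .
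\end{equation}
They conjectured that the correct constant is $1$, which is the threshold for orthogonal projections onto lines.

We determine the best constant that works in all dimensions. It is $2$; see \textbf{Theorem \ref{thm:main}} and \textbf{Corollary \ref{cor:threshold}}. In particular the conjecture fails, see \textbf{Corollary \ref{cor:conj}}. Each example is a single compact set, and all of its distances are controlled.

\subsection{Fourier dimension, the Fourier spectrum and previous work}

Write $e(x)=e^{2\pi ix}$. The \emph{Fourier dimension} $\fd\mu$ of a finite measure is the supremum of those $s$ with $|\widehat\mu(\xi)|=O(|\xi|^{-s/2})$. For $E\subseteq\R^d$, $\fd E$ is the supremum of $\min\{\fd\mu,d\}$ over probability measures supported in $E$. For $0<\theta\le1$, Fraser's \emph{Fourier spectrum} \cite{Fra} is
\[
\fs\mu=\sup\Big\{s\ge0:\int|\widehat\mu(\xi)|^{2/\theta}|\xi|^{s/\theta-d}\,d\xi<\infty\Big\},
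\]
and its value at $\theta=0$ is $\fd\mu$. One always has $\fs\mu\ge\fd\mu$. The implication \eqref{eq:FP} comes from the following bound.

\begin{theorem}[{\cite[Theorem 2.4]{FP}}]\label{thm:FP}
If $\mu$ is a compactly supported probability measure on $\R^d$, $d\ge2$, then for $\mu$-almost every $x$
\[
\hd\{|x-y|:y\in\spt\mu\}\ge\min\{1,\tfrac12\fd\mu\}.
\]
\end{theorem}

Conjecture 4.1 of \cite{FP} asserts that, for each $\theta\in[0,1]$,
\begin{equation}\label{eq:conj}
\fs\mu\ge 1+(d/2-1)\theta\quad\Longrightarrow\quad \hd D(\spt\mu)=1 .
\end{equation}
At $\theta=1$ this is the dimension form of Falconer's problem. At $\theta=0$ the only obstruction we know of in the literature is \cite[Proposition 3.4]{FP}. It gives Fourier dimension up to $1/2$, by making $E\times E$ itself less than one-dimensional.

\section{Main results}

\begin{theorem}\label{thm:main}
There are infinitely many integers $d$ with the following property. For every $s<2$ there is a compactly supported probability measure $\mu$ on $\R^d$ such that
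\[
|\widehat\mu(\xi)|\le C(1+|\xi|)^{-s/2}\quad\text{for all }\xi\in\R^d,
\qquad\text{and}\qquad \hd D(\spt\mu)<1 .
\]
\end{theorem}

The ambient dimension does not depend on $s$. Together with Theorem \ref{thm:FP}, this gives the exact threshold.

\begin{corollary}\label{cor:threshold}
Let $d$ be as in Theorem \ref{thm:main}. The implication $\fd E\ge s\Rightarrow\hd D(E)=1$ holds for all compact $E\subseteq\R^d$ if and only if $s\ge2$.
\end{corollary}

Since $\fs\mu\ge\fd\mu$, we also get the following.

\begin{corollary}\label{cor:conj}
For these $d$, the implication \eqref{eq:conj} is false at $\theta=0$, and indeed for all $0\le\theta<2/(d-2)$.
\end{corollary}

Let us explain the construction. Squared distances cannot be placed near an arithmetic progression, as they are in Falconer's example. Indeed $|x-y|^2-|x-y'|^2$ is an affine function of $x$, and its values would lie near a progression too, which is incompatible with Fourier decay. We place them near a \emph{quadratic image} of a progression.

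The model is the Veronese map. For unit vectors, $|u\otimes u-u'\otimes u'|^2=2-2(u\cdot u')^2$. This model cannot beat Fourier dimension $1$, because every square $(m\cdot u)^2$ is a linear function of $u\otimes u$. We replace the dot product by a Lorentzian form $Q$, and restrict $u$ to a variety on which the resulting metric is positive semidefinite but very degenerate. The degeneracy removes all squares except some with $m$ in an $11$-dimensional space. The variety must also have more than half the ambient dimension, since making $Q(u,u')$ arithmetic uses up half of the dimensions.

\begin{proposition}\label{prop:geom}
For infinitely many $d$ there exist integers $n$ and $\kappa\ge n/2+300$, a non-degenerate symmetric bilinear form $Q$ on $\R^n$, a quadratic map $\Psi:\R^n\to\R^d$, an $11$-dimensional subspace $W\subseteq\R^n$, a constant $c>0$, and a set $V\subseteq\R^n$ with the following properties. The set $V$ is the graph of an analytic semialgebraic map over a closed $\kappa$-dimensional cube. Let $\sigma$ be the lift of Lebesgue measure to $V$, and call the part of $V$ over a subcube of side $\rho\le1$ a \emph{piece} of side $\rho$.
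\begin{enumerate}
\item[(i)] $|\Psi(u)-\Psi(u')|^2=2-2Q(u,u')^2$ for all $u,u'\in V$.
\item[(ii)] For each $a\in(1/2,1)$ there are $C,K>0$ such that, for all $0<\zeta\le1/2$ and all pieces $V'$ of side $\rho$,
\begin{equation}\label{eq:osc}
\Big|\int_{V'}e(\xi\cdot\Psi(u)+m\cdot u)\,d\sigma(u)\Big|\le C\zeta^{-K}\rho^{\kappa-15}(1+|\xi|+|m|)^{-a}
\end{equation}
whenever $|m|\le c|\xi|$ or $\dist(m,W)\ge\zeta|m|$.
\end{enumerate}
\end{proposition}

The second step imposes the arithmetic structure at one scale. Let $\|x\|$ denote the distance from $x\in\R$ to $\Z$.

\begin{proposition}\label{prop:arith}
After replacing $V$ by a small piece, the following holds. For every $s\in(1,2)$ there are $\gamma,C>0$ and, for each large prime $p$, smooth functions $g_1,g_2:\R^n\to[0,\infty)$ such that:
\begin{enumerate}
\item[(i)] $\|pQ(u,u')\|\le Cp^{-\gamma}$ for all $u\in V\cap\spt g_1$ and $u'\in V\cap\spt g_2$;
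\item[(ii)] for $i=1,2$ and each fixed $f\in C^\infty(\R^n)$,
\[
\sup_{\xi\in\R^d}(1+|\xi|)^{s/2}\Big|\int e(\xi\cdot\Psi)(g_i-1)f\,d\sigma\Big|\to0\qquad(p\to\infty).
\]
\end{enumerate}
\end{proposition}

The two propositions are proved in Sections \ref{sec:geom} and \ref{sec:arith}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:final}.

Several ingredients are classical. Our variety is a relative of the focal manifold $M_-$ of Ferus, Karcher and M\"unzner \cite{FKM}. Euclidean embeddings from semidefinite kernels go back to Schoenberg \cite{Sch}. We detect quadratic equations by a singular integral, as in Birch \cite{Bir}, and sort moments by linear relations, as in Rogers \cite{Rog}. The final iteration combines Kaufman's products of densities \cite{Kau} with the device of treating one pair of balls at a time, familiar from pattern avoidance \cite{FraP,Mathe}. Apart from standard facts about Clifford systems and semialgebraic sets, we quote two results: the stationary set estimate \cite{BGZZ} and the matroid union theorem. Both are stated where they are used.

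\section{Open questions}

The dimensions $d$ in Theorem \ref{thm:main} are enormous and sparse, and we have not tried to reduce them. We do not know the least $d$ for which the threshold exceeds $1$. By Mattila's theorem it is at least $3$.

Our sets are not claimed to be Salem, so we do not decide whether the threshold is smaller within the class of Salem sets. Finally, the saving $1-\hd D(\spt\mu)$ that we obtain is small. It would be interesting to know whether equality $\hd D(E)=\frac12\fd E$ can occur with $0<\fd E<2$.

\section{Proof of Proposition \ref{prop:geom}}\label{sec:geom}

\noindent\textbf{Notation.} We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on the fixed dimensions and exponents. We use the same letter for a quadratic form, its bilinear form and its matrix. The singular values of a matrix $M$ are $s_1(M)\ge s_2(M)\ge\cdots$.

\subsection{The quadrics}

Let $k\equiv1\pmod 8$ be large, and put $N=2^{(k-1)/2}$. There is an irreducible \emph{Clifford system} on $\R^N$, that is, an irreducible family of real symmetric matrices $P_1,\dots,P_k$ with $P_iP_j+P_jP_i=2\delta_{ij}I$; see \cite[Section 3]{FKM}. The $P_i$ are traceless, $P_1\cdots P_k=\pm I$, and a symmetric matrix commuting with all $P_i$ is scalar. Put $P(v)=\sum v_lP_l$, so that $P(v)^2=|v|^2I$.

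Let $n=N+k+11$, and write points of $\R^n$ as
\[
u=(r,t,y,v,\psi)\in\R\times\R\times\R^9\times\R^k\times\R^N .
\]
Let $W=\{v=0,\ \psi=0\}$. For a parameter $x>\sqrt{2(k+1)N}$, to be chosen, define
\[
Q=Q_0(r,t)+|y|^2+|v|^2+|\psi|^2,\qquad Q_0(r,t)=\frac{2Nr^2+2xrt+kt^2}{x^2-2kN}.
\]
This form has signature $(n-1,1)$. The dual form on linear functions satisfies
\[
(r,r)=-k,\qquad (r,t)=x,\qquad (t,t)=-2N .
\]
On quadratic forms define $\ip fg=\operatorname{tr}(Q^{-1}fQ^{-1}g)$. For linear functions $\ell_i$ we have
\begin{gather*}
\ip{\ell_1\ell_2}{\ell_3\ell_4}=\tfrac12\big[(\ell_1,\ell_3)(\ell_2,\ell_4)+(\ell_1,\ell_4)(\ell_2,\ell_3)\big],\\
\ip{\ell_1\ell_2}{Q}=(\ell_1,\ell_2),\qquad \ip f{Q(u,\cdot)^2}=f(u).
\end{gather*}
This inner product is non-degenerate and has exactly $n-1$ negative directions. Consider the forms
\begin{gather*}
C_i=(r\psi-P(v)\psi)_i\quad(1\le i\le N),\qquad B_l=tv_l-\psi\cdot P_l\psi\quad(1\le l\le k),\\
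F_1=r^2-|v|^2,\qquad F_2=rt-|\psi|^2 .
\end{gather*}
The $C_i$ and $B_l$ are mutually orthogonal, and orthogonal to $F_1,F_2,Q$. They are also null, since $\ip{C_i}{C_i}=\frac12(-k+k)$ and $\ip{B_l}{B_l}=-N+N$. We now construct ten more forms $Z_0,\dots,Z_9$.

\smallskip
\noindent\emph{The form $Z_0$.} The Gram matrix of $F_1,F_2,Q$ is
\[
\begin{pmatrix}k(k+1)&-kx&-2k\\-kx&(k+1)N+x^2/2&x-N\\-2k&x-N&n\end{pmatrix}.
\]
Put $\alpha=(k-1)/(k+1)$, $n'=n-4k/(k+1)$, and
\[
Z_0=Q+c_1F_1+c_2F_2,\qquad c_2=\frac{n'}{N+\alpha x},\qquad c_1=\frac{2+c_2x}{k+1}.
\]
Then $Z_0$ is orthogonal to $F_1$ and $Q$. It is orthogonal to $F_2$ exactly when
\[
n'\big((k+1)N-\alpha x^2/2\big)=(N+\alpha x)^2 .
\]
At $x=\sqrt{2(k+1)N}$ the left side is $2Nn'\ge 2N^2$, and the right side is $(1+o(1))N^2$ as $k\to\infty$. For large $x$ the left side is negative. Hence there is a root $x>\sqrt{2(k+1)N}$, which we fix. Then $Z_0$ is null. Also $0<c_2<1$, because $\alpha x>k+11$.

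\smallskip
\noindent\emph{The forms $Z_1,\dots,Z_9$.} The inner products of $t^2,rt,|\psi|^2$ with $F_1,F_2,Q$ form the matrix
\[
\begin{pmatrix}x^2&-2Nx&-2N\\-kx&kN+x^2/2&x\\0&-N&N\end{pmatrix},
\]
whose determinant is $Nx(x+2)(x^2/2-kN)\ne0$. So there is a form
\[
Z^*=r^2+|y|^2+|v|^2+a_1t^2+a_2rt+a_3|\psi|^2
\]
orthogonal to $F_1,F_2,Q$. The span of $r^2,rt,t^2,|y|^2,|v|^2,|\psi|^2$ has signature $(5,1)$, and $Z^*$ is orthogonal to its non-zero null vector $Z_0$. Hence $\ip{Z^*}{Z^*}\ge0$.

Split the coordinates of $v$ into ten blocks of size at least $54$. A \emph{block form} is a linear combination of the squared lengths of these blocks. Let $q_1,\dots,q_9$ be an orthogonal basis of the traceless block forms, with $\ip{q_i}{q_i}=1/4$. Then $|q_i(v)|\le|v|^2/2$. Define $b>0$ by $b^2N=\ip{Z^*}{Z^*}+1/4$, and put
\[
Z_1=Z^*+q_1+bty_1,\qquad Z_i=q_i+bty_i\quad(2\le i\le9).
\]
Since $\ip{ty_i}{ty_i}=-N$, the form $Z_1$ is null and $\ip{Z_i}{Z_i}\le0$ for $i\geq 2$. These nine forms are orthogonal to each other and to all of $C_i,B_l,F_1,F_2,Q$.

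Let $\cI$ be the span of the $C_i$, the $B_l$, and $F_1,F_2,Q,Z_1,\dots,Z_9$. Its radical $\mathcal R=\cI\cap\cI^\perp$ contains the $C_i$, the $B_l$, $Z_0$ and $Z_1$.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[(a)] The inner product is positive semidefinite on $\cI^\perp$.
\item[(b)] If $u\ne0$ is a common real zero of the forms in $\mathcal R$, then $u\in W$ and $2Nr+xt\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $C_i$, the $B_l$ and $Z_0,\dots,Z_9$ span a negative semidefinite subspace of $\cI$ of dimension $N+k+10=n-1$. A negative vector in $\cI^\perp$ would extend it to such a subspace of dimension $n$, which is impossible.

(b) We have $P(v)\psi=r\psi$. Suppose that $\psi\ne0$, so that $|v|^2=r^2$. If $r=0$, then $v=0$ and
\[
Z_0(u)=Q_0(0,t)+|y|^2+(1-c_2)|\psi|^2>0 .
\]
If $r\ne0$, the Clifford relations give
\begin{equation}\label{eq:hopf}
r\,\psi\cdot P_l\psi=\tfrac12\psi\cdot(P(v)P_l+P_lP(v))\psi=v_l|\psi|^2 .
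\end{equation}
The equations $B_l=0$ then force $rt=|\psi|^2>0$. So $Z_0(u)=Q(u)>0$, as the coefficients of $Q_0$ are positive. Both cases are impossible, and hence $\psi=0$.

Now $tv=0$. Since $Z_1$ is positive definite on $\{t=0,\psi=0\}$, we have $t\ne0$, so $u\in W$. On $W$ we have $Z_0=Q_0+c_1r^2+c_2rt+|y|^2$. At $(r,t)=(x,-2N)$ the sum of the first three terms is
\[
\Big(\frac{2x^2}{k+1}-2N\Big)+c_2x\Big(\frac{x^2}{k+1}-2N\Big)>0 .
\]
Thus $Z_0$ is positive definite on $W\cap\{2Nr+xt=0\}$, which finishes the proof.
\end{proof}

\subsection{The manifold and its embedding}

Let
\[
X=\{u:\ r=|v|>0,\ P(v)\psi=r\psi,\ t=|\psi|^2/r\}.
\]
This is a connected analytic cone of dimension $k+N/2+9$. By \eqref{eq:hopf}, all the forms $C_i,B_l,F_1,F_2$ vanish on it. Choose $u_0\in X$ with $y=0$, with $t/r$ positive and small, and with $Q(u_0)=1$. At $u_0$ we have $\partial Z_i/\partial y_j=bt\delta_{ij}$ and $\partial Q/\partial y_j=0$. So $Z_1,\dots,Z_9,Q$ have independent derivatives already in the $y$ directions and the radial direction.

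Let $V^\circ$ be a small connected open neighbourhood of $u_0$ in
\[
\{u\in X:\ Q(u)=1,\ Z_i(u)=Z_i(u_0)\text{ for }1\le i\le9\}.
\]
It is an analytic manifold of dimension $\kappa=N/2+k-1$, and $\kappa-n/2=(k-13)/2\ge300$. Every form in $\cI$ is constant on it. Let $V\subseteq V^\circ$ be a small graph over a closed cube in the tangent plane at $u_0$. If $u^*\in W$, then $Q(u,u^*)$ depends only on the coordinates $(r,t,y)$ of $u$, and on $V$ these are nearly proportional to $(1,0,0)$. By Lemma \ref{lem:alg}(b) and compactness we can therefore arrange that
\begin{equation}\label{eq:nonvan}
|Q(u,u^*)|\gtrsim|u^*|\qquad\text{for all $u\in V$ and all common real zeros $u^*$ of $\mathcal R$.}
\end{equation}

Let $f_1,\dots,f_d$ be an orthonormal basis of a complement of $\mathcal R$ in $\cI^\perp$, and put $\Psi=(f_1,\dots,f_d)$. Since $\dim\cI=O(n)$, we have $d\to\infty$ as $k\to\infty$. For $u,u'\in V$ the form $g=Q(u,\cdot)^2-Q(u',\cdot)^2$ lies in $\cI^\perp$. Hence
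\[
2-2Q(u,u')^2=\ip gg=\sum_i\ip g{f_i}^2=|\Psi(u)-\Psi(u')|^2 .
\]
This proves (i). For (ii) we need sublevel set estimates for quadratic polynomials on $V$.

\subsection{A family of complete intersections}

Write $z=(r,v,y)$ and $\cC=\{z:r=|v|>0\}$. Put $\Gamma=r+P(v)$ and $\bar\Gamma=r-P(v)$. On $\cC$ we have $\Gamma^2=2r\Gamma$, and $\ker\Gamma=\operatorname{im}\bar\Gamma$ has dimension $N/2$. For $\chi\in\R^N$ define the linear map
\[
u_\chi(z)=(r,\ 2\chi\cdot\Gamma\chi,\ y,\ v,\ \Gamma\chi).
\]
The map $(z,\chi)\mapsto u_\chi(z)$ is a submersion of $\cC\times\R^N$ onto $X$, with fibres $\{z\}\times(\chi+\ker\Gamma)$. In particular, for every polynomial $\phi$,
\begin{equation}\label{eq:D}
\bar\Gamma\,\nabla_\chi\,\phi(u_\chi(z))=0\qquad(z\in\cC).
\end{equation}
The set $T_\chi=\{z\in\cC:u_\chi(z)\in V^\circ\}$, when non-empty, is a manifold of dimension $k-1$. It is cut out transversally by the eleven polynomials
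\begin{gather*}
E_0=r^2-|v|^2,\qquad E_i=Z_i\circ u_\chi-Z_i(u_0)\quad(1\le i\le9),\\
E_{10}=(Q+F_1+F_2)\circ u_\chi-1=Q_0(r,t)+r^2+rt+|y|^2-1,
\end{gather*}
where $t=2\chi\cdot\Gamma\chi$. Let $\cE_\chi$ be their span. We homogenise with an extra variable $z_0$, and so regard polynomials of degree at most $2$ in $z$ as quadratic forms on $\R^{k+11}$. Throughout, $\chi$ stays in a bounded set.

The form $E_{10}$ has rank at least $9$. On the subspace $\{r=t=z_0=0,\ y=0\}$, which has codimension at most one in $v$-space, $E_{10}$ vanishes and $E_0,\dots,E_9$ agree with a basis of the block forms. By compactness it follows that, for $\lambda\in\R^{11}$ and $\lambda E=\sum\lambda_iE_i$,
\begin{equation}\label{eq:rank}
s_9(\lambda E)\gtrsim|\lambda|,\qquad s_{53}(\lambda E)\gtrsim|(\lambda_0,\dots,\lambda_9)| .
\end{equation}

\begin{lemma}\label{lem:fibre}
Let $\phi$ be a polynomial of degree at most $2$ in $z$, and put $\Delta_j=\inf_{E\in\cE_\chi}s_j(\phi+E)$. For $1/2\le a<1$, $\eta>0$ and any ball $O$ of radius $\rho\le1$,
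\[
\mathcal H^{k-1}\{z\in T_\chi\cap O:|\phi(z)|\le\eta\}\lesssim\rho^{k-14}\eta^a\Delta_1^{-1/2}\Delta_2^{1/2-a},
\]
where the last factor is omitted if $a=1/2$. In particular, if $\phi$ vanishes on a non-empty open subset of $T_\chi$, then $\phi\in\cE_\chi$.
\end{lemma}

\begin{proof}
We first claim that, uniformly over symmetric matrices $M$,
\begin{equation}\label{eq:mult}
\int_{\R^{11}}\prod_{i\ge3}\big(1+s_i(M+\lambda E)\big)^{-1/2}d\lambda\lesssim1 .
\end{equation}
Take dyadic $R_1,R_2\ge1$, and consider the $\lambda$ for which $1+s_5\in[R_1,2R_1]$ and $1+s_{27}\in[R_2,2R_2]$. By Weyl's inequality $s_{2j-1}(M_1-M_2)\le s_j(M_1)+s_j(M_2)$ and \eqref{eq:rank}, they form a set of measure $O(R_1R_2^{10})$. On this set the integrand is at most $R_1^{-3/2}R_2^{-11}$. Summing gives \eqref{eq:mult}.

Let $\Sigma$ be the measure to be estimated, and let $z^*\in T_\chi\cap O$. Take an integrable function $\omega_0\ge 1_{[-4,4]}$ whose Fourier transform has compact support. The coarea formula, applied to the part $|z_0-1|\le\rho/2$ of the cone over $T_\chi$, gives
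\[
\rho\Sigma\lesssim\liminf_{\eps\to0}\int_{\R^{k+11}}e^{-\pi|Y-(z^*,1)|^2/\rho^2}\,\omega_0\Big(\frac{\phi(Y)}\eta\Big)\prod_{i=0}^{10}\frac1\eps\,\omega_0\Big(\frac{E_i(Y)}\eps\Big)\,dY .
\]
Apply Fourier inversion to each $\omega_0$ and evaluate the Gaussian integral. This gives
\[
\rho\Sigma\lesssim\eta\rho^{k+11}\int_{|\tau|\lesssim1/\eta}\int_{\R^{11}}\prod_{i\ge1}\big(1+\rho^2s_i(\tau\phi+\lambda E)\big)^{-1/2}d\lambda\,d\tau .
\]
The factors $i=1,2$ have product at most $\rho^{-2}|\tau|^{-a}\Delta_1^{-1/2}\Delta_2^{1/2-a}$. By \eqref{eq:mult}, the others have $\lambda$-integral $O(\rho^{-22})$. Integrating in $\tau$ proves the estimate. The last assertion is the case $a=1/2$ with $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:ideal}
\begin{enumerate}
\item[(a)] If $R$ is an $\R^N$-valued affine function of $z$, and $\bar\Gamma R=0$ on a non-empty open subset of $T_\chi$, then $R=\Gamma h$ for a constant vector $h$.
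\item[(b)] A polynomial of degree at most $2$ on $\R^n$ that vanishes on $V$ is an element of $\cI$ plus a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a relation $\sum_{i=0}^{10}\ell_iE_i=0$, with $\ell_i$ linear forms on $\R^{k+11}$, is trivial. Differentiate it in a direction $Y$ at the points where all $\ell_i$ vanish. The form $\sum\ell_i(Y)E_i$ then vanishes on a subspace of codimension at most $11$, so it has rank at most $22$. By \eqref{eq:rank}, $\ell_0=\dots=\ell_9=0$, and then $\ell_{10}=0$.

(a) By Lemma \ref{lem:fibre}, $\bar\Gamma R=\sum E_ih_i$ with constant vectors $h_i$. Multiplying by $\Gamma$ gives $E_0R=\sum E_i\Gamma h_i$. Hence $R=\Gamma h_0$.

(b) Let $\phi$ vanish on $V$. For $\chi$ in some ball, Lemma \ref{lem:fibre} gives $\phi\circ u_\chi=\sum\lambda_i(\chi)E_i$ with smooth $\lambda_i$. By \eqref{eq:D}, $\sum_{i\ge1}E_i\bar\Gamma\nabla\lambda_i$ vanishes on $\cC$, so it is divisible by $E_0$. The first paragraph shows that $\lambda_1,\dots,\lambda_{10}$ are constant. After subtracting an element of $\cI+\R$, we may assume that $\phi$ vanishes on an open subset of $X$, and hence on $X$.

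The set $X$ lies in no affine hyperplane. It is invariant under translations in $y$, under positive dilations, and under $(\psi,t)\mapsto(\tau\psi,\tau^2t)$. So $\phi$ is a quadratic form independent of $y$. We may also assume that it has a single weight, where $r,v,\psi,t$ have weights $0,0,1,2$.

In weight $0$, $\phi$ is a multiple of $F_1$. In weight $1$, $\phi=R(r,v)\cdot\psi$ with $\Gamma R=0$ on $\cC$. Thus $\Gamma R=E_0h$ and $R=\bar\Gamma h$, so $\phi$ is a combination of the $C_i$. In weight $2$, subtracting a combination of $F_2$ and the $B_l$ leaves $\psi\cdot M\psi$, with $(1+P(v))M(1+P(v))=0$ for all unit vectors $v$. Comparing $v$ with $-v$ shows that $M$ anticommutes with every $P_l$. As $k$ is odd, $M$ anticommutes with $P_1\cdots P_k=\pm I$, so $M=0$. In weights $3$ and $4$, $\phi$ is $t$ times a linear function, and so is zero.
\end{proof}

\subsection{Squares are the only obstruction}

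\begin{lemma}\label{lem:sub}
Let $1/2<a<1$. Let $\mathcal K$ be a compact set of polynomials of degree at most $2$ on $\R^n$. Suppose that none of them agrees on $V$ with $\pm w^2$ for an affine function $w$ that has a zero on $V$. Then, for $\phi\in\mathcal K$, $\eta>0$ and pieces $V'$ of side $\rho$,
\[
\sigma\{u\in V':|\phi(u)|\le\eta\}\lesssim_{\mathcal K}\rho^{\kappa-14}\eta^a .
\]
\end{lemma}

\begin{proof}
By compactness it is enough to work with $(\phi,u)$ near a fixed pair $(\phi_1,u_1)\in\mathcal K\times V$. If $\phi_1(u_1)\ne0$ the local bound is trivial. So assume that $\phi_1(u_1)=0$. By hypothesis and analyticity, $\phi_1$ is not of the form $\pm w^2$, with $w$ affine, on any open subset of $V^\circ$.

Let $z_1=(r_1,v_1,y_1)$ be the $z$-coordinates of $u_1$, and let $\Pi=\{\chi:u_\chi(z_1)=u_1\}$. This is a translate of $\ker\Gamma(z_1)$. We observe that
\begin{equation}\label{eq:sweep}
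\textstyle\bigcup_{\chi\in\Pi'}u_\chi(T_\chi)\text{ has interior in $V^\circ$, for every non-empty relatively open $\Pi'\subseteq\Pi$.}
\end{equation}
Indeed $T_\chi$ has dimension $k-1>10$, so it contains a point $z$ with $v/r\ne v_1/r_1$. Then $\ker\Gamma(z)\cap\ker\Gamma(z_1)=0$, so $\cC\times\Pi\to X$ is a local diffeomorphism at $(z,\chi)$.

By \eqref{eq:sweep} there is $\chi_1\in\Pi$ with $\phi_1\circ u_{\chi_1}\notin\cE_{\chi_1}$. Let $\Delta_1,\Delta_2$ be the quantities of Lemma \ref{lem:fibre} for $\phi\circ u_\chi$. By \eqref{eq:rank} they are continuous in $(\phi,\chi)$, and so $\Delta_1\gtrsim1$ near $(\phi_1,\chi_1)$.

\smallskip
\noindent\textbf{Claim.} After moving $\chi_1$ slightly within $\Pi$, there is a smooth vector-valued function $G$ near $(\phi_1,\chi_1)$ such that $\Delta_2\gtrsim|G|$, and some $\chi$-derivative of $G$ of order $0$, $1$ or $2$ is non-zero at $(\phi_1,\chi_1)$.

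\smallskip
If $\Delta_2(\phi_1,\chi_1)>0$, take $G=1$. Otherwise $\phi_1\circ u_{\chi_1}\in\pm w_1^2+\cE_{\chi_1}$ for a non-zero affine function $w_1$ of $z$. Non-zero elements of $\cE_{\chi_1}$ have rank at least $9$. So this representation is unique up to $w_1\mapsto -w_1$, and the map $(w,\lambda)\mapsto\pm w^2+\lambda E$ is proper and is an immersion at the corresponding point. Fix a linear complement of its tangent space. The implicit function theorem gives a decomposition
\begin{equation}\label{eq:IFT}
\phi\circ u_\chi=\pm w^2+\lambda E+G,
\end{equation}
with $G$ in that complement and $w,\lambda,G$ smooth in $(\phi,\chi)$. For fixed $\chi$, $G$ is a Lipschitz function of the left side, and it vanishes at all nearby polynomials with $\Delta_2=0$. Since $\Delta_2$ is the distance to such polynomials in operator norm, $|G|\lesssim\Delta_2$.

Suppose that the Claim fails. Take $\phi=\phi_1$, and write $w=w_\chi$. Then $G$ and its first two derivatives vanish on $\Pi$ near $\chi_1$, so $\nabla_\chi G=O(\dist(\chi,\Pi)^2)$. Apply $\bar\Gamma\nabla_\chi$ to \eqref{eq:IFT} at a point of $T_\chi$. By \eqref{eq:D}, and because the $E_i$ vanish there,
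\[
w_\chi\,\bar\Gamma\,\nabla_\chi w_\chi=O(\dist(\chi,\Pi)^2)\qquad\text{on }T_\chi .
\]
Consider the seminorm $R\mapsto\sup_{T_\chi}|w_\chi\bar\Gamma R|$ on affine $\R^N$-valued functions. It vanishes on the space $\{\Gamma h:h\in\R^N\}$. By Lemma \ref{lem:ideal}(a), this space is its exact kernel when $\chi=\chi_1$. By lower semicontinuity, the seminorm bounds a fixed multiple of the distance to this space for all $\chi$ near $\chi_1$. Therefore, as affine functions of $z$,
\[
\nabla_\chi w_\chi=\Gamma h(\chi)+O(\dist(\chi,\Pi)^2)
\]
for a smooth function $h$.

At points of $\Pi$ the $\chi$-Hessian of $w_\chi$ is thus $(r+P(v))\,Dh$. It is symmetric for all $r$ and $v$. So $Dh$ is symmetric and commutes with all $P_l$, that is, $Dh=\tau(\chi)I$ on $\Pi$. Since $\dim\Pi\ge2$, the equality of mixed derivatives of $h$ along $\Pi$ shows that $\tau$ is constant. Integrating twice along $\Pi$, we find an affine function $w_0$ and a vector $h_0$ such that
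\[
w_\chi(z)=w_0(z)+h_0\cdot\Gamma\chi+\tfrac\tau2\,\chi\cdot\Gamma\chi\qquad(\chi\in\Pi\text{ near }\chi_1).
\]
The right side is the value at $u_\chi(z)$ of the fixed affine function $\tilde w=w_0+h_0\cdot\psi+\tau t/4$ on $\R^n$. By \eqref{eq:IFT} and \eqref{eq:sweep}, $\phi_1=\pm\tilde w^2$ on an open subset of $V^\circ$. This contradiction proves the Claim.

Choose a direction $\chi'\notin\ker\Gamma(z_1)$ along which a derivative of $G$ of order at most $2$ is non-zero. Let $S$ be an affine space through $\chi_1$ that contains this direction and is complementary to $\Pi$. Near $u_1$, the manifold $V^\circ$ is smoothly foliated by the sets $u_\chi(T_\chi)$, $\chi\in S$. On each short line in direction $\chi'$, the set $\{|G|\le\eps\}$ has length $O(\eps^{1/2})$, uniformly for $\phi$ near $\phi_1$. Since $a-1/2<1/2$, the integral of $|G|^{1/2-a}$ over a ball of radius $O(\rho)$ in $S$ is $O(\rho^{N/2-1})$. Lemma \ref{lem:fibre} and Fubini's theorem give the bound $\rho^{k-14}\rho^{N/2-1}\eta^a=\rho^{\kappa-14}\eta^a$.
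\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geom}(ii)]
Suppose that $|\xi|+|m|=1$ and that, on $V$,
\[
\xi\cdot\Psi(u)+m\cdot u+\beta=\pm\big(Q(u^*,u)+\beta'\big)^2,
\]
where the right side has a zero on $V$. By Lemma \ref{lem:ideal}(b), $\xi\cdot\Psi\mp Q(u^*,\cdot)^2\in\cI$ and $m=\pm2\beta'Qu^*$. Pairing the first relation with $\mathcal R$ shows that $u^*$ is a common zero of $\mathcal R$. Hence $u^*\in W$ and $m\in W$. Pairing it with the $f_i$ gives $|\xi|\lesssim|u^*|^2$. By \eqref{eq:nonvan}, $|\beta'|\gtrsim|u^*|$, so $|m|\gtrsim|\xi|$. Therefore, if $c$ is small enough, Lemma \ref{lem:sub} applies to
\[
\mathcal K_\zeta=\big\{\xi\cdot\Psi+m\cdot u+\beta:\ |\xi|+|m|=1,\ |\beta|\le C_0,\ \text{and } |m|\le c|\xi|\text{ or }\dist(m,W)\ge\zeta|m|\big\}.
\]
Here $C_0$ is so large that $|\xi\cdot\Psi+m\cdot u|+1\le C_0$ on $V$ whenever $|\xi|+|m|=1$.

We next show that the constant grows at most polynomially in $1/\zeta$, using standard facts on semialgebraic sets \cite[Chapter 2]{BCR}. For a bounded semialgebraic set $Y\subseteq\R^j$ define $\mathrm v(Y)$ recursively. For $j=0$ it is $1$ if $Y$ is non-empty and $0$ otherwise. For $j\geq1$ let
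\[
\mathrm v(Y)=\sup_{J\text{ an interval}}|J|\inf_{\tau\in J}\mathrm v(Y_\tau),
\]
where $Y_\tau$ is the slice with first coordinate $\tau$. For a semialgebraic family of subsets of a fixed cube, $\mathrm v$ is a semialgebraic function of the parameters, and
\begin{equation}\label{eq:vol}
\mathrm v(Y)\le|Y|\lesssim_\eps\mathrm v(Y)^{1-\eps}\qquad(0<\eps<1).
\end{equation}
Both bounds follow by induction. For the second, note that $\{\tau:\mathrm v(Y_\tau)\ge\lambda\}$ is a union of boundedly many intervals. So it has length $\lesssim\min\{1,\mathrm v(Y)/\lambda\}$, which gives $\int\mathrm v(Y_\tau)^{1-\eps}d\tau\lesssim_\eps\mathrm v(Y)^{1-\eps}$.

Apply this to the sublevel sets $Y$ in Lemma \ref{lem:sub}, viewed in the parameter cube, with a rational exponent $a'\in(a,1)$. The supremum of $\mathrm v(Y)\rho^{14-\kappa}\eta^{-a'}$ over $\phi\in\mathcal K_\zeta$, pieces $V'$ and $0<\eta\le1$ is a finite, monotone, semialgebraic function of $\zeta$. It is therefore $O(\zeta^{-K})$ for some $K$. By \eqref{eq:vol} with $\eps$ small,
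\begin{equation}\label{eq:subpoly}
\sigma\{u\in V':|\phi(u)|\le\eta\}\lesssim\zeta^{-K}\rho^{\kappa-15}\eta^a\qquad(\phi\in\mathcal K_\zeta,\ 0<\eta\le1).
\end{equation}

Finally, the stationary set estimate of Basu, Guo, Zhang and Zorin-Kranich \cite[Theorem 1.1]{BGZZ} states that a bounded semialgebraic function $\Phi$ on $[0,1]^\kappa$ satisfies
\[
\Big|\int_{[0,1]^\kappa}e(\Phi)\Big|\lesssim\sup_{\beta\in\R}\big|\{\beta\le\Phi\le\beta+1\}\big|,
\]
with a constant depending only on $\kappa$ and the complexity of $\Phi$. Rescale this to the cube under $V'$, and use \eqref{eq:subpoly} with $\eta=(|\xi|+|m|)^{-1}$. This proves \eqref{eq:osc} for $|\xi|+|m|\ge1$. The remaining case is trivial.
\end{proof}

\section{Proof of Proposition \ref{prop:arith}}\label{sec:arith}

We put one point near a random generalised arithmetic progression of large rank, and the other near the dual Bohr set. Two much smaller progressions then remove the frequencies close to $W$, where \eqref{eq:osc} gives no information.

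\subsection{A moment bound for random progressions}

For $F:\F_p^n\to\mathbb C$ let $\widehat F(m)=p^{-n/2}\sum_xF(x)e(-m\cdot x/p)$. The hypotheses of the next lemma are unchanged when $F$ is replaced by $\widehat F$.

\begin{lemma}\label{lem:bulk}
Suppose that $\|F\|_\infty\le\beta$, $\|\widehat F\|_\infty\le\beta$ and $\sum_x|F(x)|^2\le p^{n/2}\beta^2$. Let $A$ be a uniformly random $n\times R$ matrix over $\F_p$, let $1\le H<p/2$, and let $|c_X|\le1$ for $X\in\Z^R\cap[-H,H]^R$. Then, for even $q$,
\[
\Big(\E\Big|\sum_Xc_XF(AX)\Big|^q\Big)^{1/q}\le(3H)^q\max\{1,(3H)^Rp^{-n/2}\}\,\beta .
\]
\end{lemma}

\begin{proof}
For a subspace $S\subseteq\F_p^q$, let $S^n$ be the set of $n\times q$ matrices with rows in $S$, and denote their columns by $x_1,\dots,x_q$. We claim that, if each $F_l$ is $F$ or $\overline F$, then
\begin{equation}\label{eq:matroid}
\Big|\sum_{S^n}\prod_{l=1}^qF_l(x_l)\Big|\le|S^n|^{1/2}\beta^q .
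\end{equation}
Call a set of coordinates a \emph{basis} for $S$ if the corresponding coordinate functionals form a basis of $S^*$. If $S$ has two disjoint bases, then \eqref{eq:matroid} holds even with absolute values inside the sum. To see this, apply Cauchy--Schwarz to the two bases and bound the remaining factors by $\beta$.

In general we use the matroid union theorem \cite[Section 11.3]{Oxl}. For $q$ vectors it says that the largest size of a union of two independent subfamilies is $\min_D(q-|D|+2\operatorname{rank}D)$, where $D$ runs over all subfamilies. Apply it to the coordinate functionals on $S$. Take disjoint independent sets $I_1,I_2$ and a set $D$ attaining equality. Then $I_1\cap D$ and $I_2\cap D$ both span $D$, and $I_1\cup I_2$ contains $D^c$.

Let $S_D$ be the projection of $S$ to the coordinates in $D$, and let $S'\subseteq\F_p^{D^c}$ be the kernel of this projection. The space $S_D$ has two disjoint bases. The sets $I_1\setminus D$ and $I_2\setminus D$ are independent on $S'$, so they extend to two bases for $S'$ that cover $D^c$. The complements of these in $D^c$ are disjoint bases for $S'^\perp$. By Poisson summation and the first case, the sum of $\prod_{l\notin D}F_l(x_l)$ over any coset of $S'^n$ has modulus at most
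\[
\frac{|S'^n|^{1/2}}{|(S'^\perp)^n|^{1/2}}\sum_{(S'^\perp)^n}\prod_{l\notin D}|\widehat{F_l}(x_l)|\le|S'^n|^{1/2}\beta^{q-|D|}.
\]
Summing over $S_D^n$ and using the first case again proves \eqref{eq:matroid}.

Now expand the $q$th moment, and regard each tuple $(X^1,\dots,X^q)$ as an $R\times q$ matrix. If its row space modulo $p$ is $S$, then $(AX^1,\dots,AX^q)$ is uniform on $S^n$. By \eqref{eq:matroid} the tuple contributes at most $p^{-n\dim S/2}\beta^q$. At most $(3H)^{R\dim S}$ tuples have row space $S$. At most $(3H)^{q^2}$ spaces $S$ occur, since each is spanned by $q$ vectors from $[-H,H]^q$. The lemma follows.
\end{proof}

\subsection{The construction}

Put $V_1=V$ and $V_2=QV$, so that the form $Q$ becomes the dot product on $V_1\times V_2$. We construct $g_i$ on $V_i$, and at the end compose $g_2$ with the matrix $Q$. We transport $\sigma$ and $\Psi$ to $V_2$ without changing notation. Then \eqref{eq:osc} holds on $V_i$ with a subspace $W_i$ of dimension $11$, after adjusting constants.

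Choose mutually orthogonal subspaces $U_1,U_2\subseteq\R^n$ of dimension $230$. This is possible because $n\ge600$. After a generic rotation of this pair, and after shrinking $V$, we may assume for $i=1,2$ that
\begin{itemize}
\item $W_i\cap U_i^\perp=\{0\}$;
\item the orthogonal projection $V_i\to U_{3-i}$ is a submersion;
\item $V_i$ has diameter less than $1/2$.
\end{itemize}

\smallskip
\noindent\textbf{Parameters.} Let $\eps=(2-s)/4$ and $a=s/2+\eps$, and take $K$ from \eqref{eq:osc}. Fix a multiple $L$ of $4$ with $L\ge32(K+100)/\eps$. We then choose, in this order, a large even integer $q$, a large integer $R$, and a small $\gamma>0$. Finally $p\to\infty$.

We write $A\lessapprox B$ if $A\lesssim p^\eta B$, where $\eta$ can be made as small as we wish by these choices, with $L$ fixed. A quantity is \emph{negligible} if it is $O(p^{-M})$ for every $M$. An event is \emph{likely} if its probability tends to $1$.

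\smallskip
Fix a non-negative $\omega\in C_c^\infty(-1,1)$ with integral $1$. For large $h$, let $\pi_h$ be the probability measure on $\Z$ proportional to $\omega(\cdot/h)$, and let
\[
\omega_h(\tau)=hp^\gamma\sum_{l\in\Z}\omega\big(hp^\gamma(\tau+l)\big).
\]
Poisson summation gives $|\widehat{\pi_h}(\tau)|\lesssim_M(1+h\|\tau\|)^{-M}$. The Fourier coefficients of $\omega_h$ are bounded by $1$, and the zeroth is $1$. Those of index beyond $hp^{2\gamma}$ have negligible sum. Moreover
\begin{equation}\label{eq:dual}
\|j\tau\|\le p^{-\gamma}\qquad(j\in\spt\pi_h,\ \tau\in\spt\omega_h).
\end{equation}

\smallskip
\noindent\emph{The large progression.} Let $H=p^{n/(2R)}$, and let $A$ have independent columns $A_1,\dots,A_R$, uniform in $\{0,\dots,p-1\}^n$. Define two measures on $\R^n/\Z^n$, regarded also as periodic measures on $\R^n$. Let $\nu_1$ be the law of $AX/p$, where $X$ has law $\pi_H^{\otimes R}$. Let $\nu_2$ give each point $x\in p^{-1}\Z^n$ the mass $p^{-n}\prod_j\omega_H(A_j\cdot x)$.

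\smallskip
\noindent\emph{The small progressions.} Let $h=p^{44/(LR)}$. For $i=1,2$ let $B_i$ be a random matrix with $R$ columns of each \emph{level} $\ell=1,\dots,3L/4$. A column of level $\ell$ is $p^{\ell/L}$ times a standard Gaussian vector in $U_i$. All columns are independent of each other and of $A$. Let $\lambda_i$ be the law of $B_iY/p$, where the entries of $Y$ are independent with law $\pi_h$. Let $\Omega_i(u)=\prod_b\omega_h(b\cdot u)$, where $b$ runs over the columns of $B_i$.

\smallskip
Let $\delta=p^{-1-\gamma}$, and let $\varphi_\delta=\delta^{-n}\varphi(\cdot/\delta)$, where $\varphi$ is a smooth probability density supported in the unit ball. Define
\[
g_1=\Omega_2\cdot(\varphi_\delta*\lambda_1*\nu_1),\qquad g_2=\Omega_1\cdot(\varphi_\delta*\lambda_2*\nu_2).
\]
It is likely that every column of level $\ell$ has length at most $p^{\ell/L+\gamma}$. In that case the $\lambda_i$ are supported in the unit ball, and (i) holds. Indeed, write $u_i\in V_i\cap\spt g_i$ as $u_i=x_i+y_i+O(\delta)$, with $x_i\in\spt\nu_i$ and $y_i\in\spt\lambda_i$. Since $y_1\cdot y_2=0$,
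\[
p\,u_1\cdot u_2=p\,x_1\cdot x_2+p\,y_1\cdot u_2+p\,u_1\cdot y_2+O(p^{-\gamma}).
\]
By \eqref{eq:dual}, each of the three main terms is within $O(p^{-\gamma})$ of an integer.

\subsection{Estimates for the small progressions}

It remains to prove (ii). Fix $i$, and write $B=B_{3-i}$, $U=U_{3-i}$ and
\[
I_\xi(m)=\int_{V_i}e(\xi\cdot\Psi(u)+m\cdot u)\,d\sigma(u).
\]
Until the last step we assume that $|\xi|\le p^{4n/\eps}$. All our bounds are then at least a fixed negative power of $p$, and so we discard negligible errors.

In particular $\Omega_{3-i}(u)=\sum_{Y\in\cY}c_Ye(BY\cdot u)$, where $c_0=1$, $|c_Y|\le1$, and $\cY$ is the set of integer vectors with entries bounded by $hp^{2\gamma}$. For small $\gamma$,
\begin{equation}\label{eq:count}
(3hp^{2\gamma})^{R\ell}\le p^{45\ell/L},\qquad\text{and so}\qquad|\cY|\le p^{34}.
\end{equation}

\begin{lemma}\label{lem:avoid}
The following events are likely.
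\begin{enumerate}
\item[(a)] $p^{1/(2L)}\le|BY|\le p^{4/5}$ for all non-zero $Y\in\cY$.
\item[(b)] If $p^{1/4}\le|m|\le p^{1+1/L}$ and $\dist(m,W_i)\le p^{-4/L}|m|$, where $m\in\R^n$, then $\|b\cdot m/p\|\ge2p^\gamma/h$ for some column $b$ of $B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (a) follows from the bound on the columns. If the highest level at which $Y$ is non-zero is $\ell$, then the lower bound fails with probability $O(p^{-115\ell/L})$. Now sum over $Y$ using \eqref{eq:count}.

For (b), each such $m$ satisfies $1\le|m|p^{\ell/L-1}\le p^{2/L}$ for some level $\ell$. We may assume that $h\le p^{1/L}$. Then $m$ is within $2p^{1-\ell/L}/h$ of a point $w$ in a fixed net of $O(p^{33/L})$ points of $W_i$, all of length $\gtrsim p^{1-\ell/L}$. For a column $b$ of level $\ell$, replacing $m$ by $w$ changes $b\cdot m/p$ by at most $2p^\gamma/h$. Since $W_i\cap U_i^\perp=\{0\}$, the Gaussian $b\cdot w/p$ has variance $\gtrsim1$. So the probability that $\|b\cdot w/p\|\le4p^\gamma/h$ for all $R$ columns of level $\ell$ is $O(p^{R\gamma-44/L})$. A union bound finishes the proof.
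\end{proof}

\begin{lemma}\label{lem:small}
Let $0<\zeta\le1/2$ and $1\le\Lambda\le p$. Put $\Phi(m)=|I_\xi(m)|$ if $|m|\ge\Lambda$ and $\dist(m,W_i)\ge\zeta|m|$, and put $\Phi(m)=0$ otherwise. Then, for each $m\in\R^n$,
\[
\Big(\E\Big[\sum_{Y\in\cY}\Phi(m+BY)\Big]^q\Big)^{1/q}\lessapprox\zeta^{-K-100}(|\xi|+\Lambda)^{-a}.
\]
\end{lemma}

\begin{proof}
Put $\beta=\zeta^{-K}(|\xi|+\Lambda)^{-a}$. Then $\Phi\lesssim\beta$ by \eqref{eq:osc}. We first show that, for a standard Gaussian vector $Z$ in $U$,
\begin{equation}\label{eq:avg}
\E\,\Phi(m+\tau Z)\lessapprox\zeta^{-100}\beta\,\tau^{-50}\qquad(m\in\R^n,\ 0<\tau\le p).
\end{equation}
Let $T=\zeta\tau^{1/2}/10$. If $T\lesssim1$, then \eqref{eq:avg} follows from $\Phi\lesssim\beta$. Otherwise, note first that $|m+\tau Z|\le\tau^{1/2}$ has probability $O(\tau^{-115})$. So it suffices to bound the mean of $|I_\xi|$ over each ball of radius $T$ in $m+U$ that contains a point $m_1$ with $\Phi(m_1)\ne0$ and $|m_1|\ge\tau^{1/2}$. On the doubled ball, the conditions defining $\Phi$ hold with $\zeta/2$ and $\Lambda/2$.

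Cut $V_i$ into pieces of side comparable to $1/T$. Group them according to the cell of a $(1/T)$-grid in $U$ that contains the projection of their centre. There are $O(T^{230})$ groups. Each has $O(T^{\kappa-230})$ pieces, because the projection is a submersion. By \eqref{eq:osc}, each group contributes $O(T^{15-230}\beta)$ to $I_\xi$ on the doubled ball.

Multiply these contributions by a smooth cutoff adapted to the doubled ball. As functions on $m+U$, they then have Fourier support within $p^\gamma/T$ of their respective cells, up to negligible errors. By Plancherel's theorem, the mean of $|I_\xi|^2$ over the ball is $\lessapprox T^{230}(T^{-215}\beta)^2=T^{-200}\beta^2$. This proves \eqref{eq:avg}.

Now expand the $q$th moment. Regard a tuple $(Y^1,\dots,Y^q)$ as a matrix whose rows correspond to the columns of $B$, listed by decreasing level. Call a row a \emph{pivot} if it is not in the real span of the rows above it. Let $\ell_1,\dots,\ell_j$ be the levels of the pivots. There are $O(1)$ choices for the positions of the pivots, and at most $(3hp^{2\gamma})^{q^2}$ choices for their entries. Any other row with $j'$ pivots above it has at most $(3hp^{2\gamma})^{j'}$ possible values. A pivot of level $\ell$ has at most $R\ell$ rows below it. By \eqref{eq:count}, the number of tuples with given pivot positions is at most
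\begin{equation}\label{eq:tuples}
(3hp^{2\gamma})^{q^2}\,p^{45(\ell_1+\dots+\ell_j)/L}.
\end{equation}

For such a tuple, relabel so that $Y^1,\dots,Y^j$ are independent. Given $BY^1,\dots,BY^{l-1}$, the vector $BY^l$ is a translate of $\tau_lZ$ for some deterministic $\tau_l\in(0,p]$. The product $\tau_1^2\cdots\tau_j^2$ is the Gram determinant of $Y^1,\dots,Y^j$ when rows of level $\ell$ are multiplied by $p^{\ell/L}$. The minor on the pivot rows is a non-zero integer before this multiplication. So the Cauchy--Binet formula gives $\tau_1\cdots\tau_j\ge p^{(\ell_1+\dots+\ell_j)/L}$.

Bound the last $q-j$ factors by $O(\beta)$, and apply \eqref{eq:avg} successively to the others. The tuple contributes at most $\beta_*^q\,p^{-50(\ell_1+\dots+\ell_j)/L}$, where $\beta_*\lessapprox\zeta^{-100}\beta$. Combine this with \eqref{eq:tuples} and take $q$th roots. Since $(3hp^{2\gamma})^q\lessapprox1$, the lemma follows.
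\end{proof}

\subsection{Completion of the proof}

Let $m_0\in\Z^n$ with $|m_0|\le p^\gamma$. Expanding $g_i$ gives
\begin{equation}\label{eq:expand}
\int e(\xi\cdot\Psi+m_0\cdot u)\,g_i\,d\sigma=\sum_{m\in\Z^n}\widehat{\nu_i}(m)S(m),
\end{equation}
where
\[
S(m)=\widehat\varphi(\delta m)\widehat{\lambda_i}(m)\sum_{Y\in\cY}c_YI_\xi(m_0+m+BY).
\]
The terms with $|m|>p^{1+2\gamma}$ are negligible.

We shall use our moment bounds simultaneously for all $\xi,m,m_0$. The quantities concerned are Lipschitz in $\xi$, with constants at most $p^{O(n)}$. So it suffices to consider $p^{C}$ triples $(\xi,m,m_0)$, where $C$ does not depend on $q,R,\gamma$. By Markov's inequality, it is likely that the bounds hold for all of these with the extra factor $p^{(C+1)/q}\lessapprox1$. We first fix $B_1,B_2$ so that Lemma \ref{lem:avoid} and the two uses of Lemma \ref{lem:small} below hold for both values of $i$. We then choose $A$.

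\smallskip
\noindent\textbf{Step 1: bounds for $S$.} We have $BY\in U\subseteq U_i^\perp$, and $U_i^\perp$ meets $W_i$ only at $0$. By Lemma \ref{lem:avoid}(a), the terms $Y\ne0$ of $S(0)$ are covered by Lemma \ref{lem:small} with a fixed $\zeta$ and $\Lambda=p^{1/(2L)}/2$. Thus
\begin{equation}\label{eq:S0}
|S(0)-I_\xi(m_0)|\lessapprox(|\xi|+p^{1/(2L)})^{-a}.
\end{equation}
Put
\[
\beta=p^{\eps/8}(|\xi|+p^{1/4})^{-a},\qquad
\cX=\{m\in\Z^n:|m+BY|\le2p^{1/4}\text{ for some }Y\in\cY\}.
\]
Then $0\in\cX$ and $|\cX|\lesssim p^{n/4+34}$, and all points of $\cX$ have length less than $p$. We claim that
\begin{equation}\label{eq:Sm}
|S(m)|\lessapprox\beta\qquad(m\notin\cX).
\end{equation}
All the frequencies $m'=m_0+m+BY$ have length between $p^{1/4}$ and $p^{1+1/L}$. Suppose that one of them satisfies $\dist(m',W_i)\le p^{-4/L}|m'|$, and take $b$ from Lemma \ref{lem:avoid}(b). Since $b\cdot BY=0$ and $|b\cdot m_0/p|\le1/h$, we get $\|b\cdot m/p\|\ge p^\gamma/h$. So $\widehat{\lambda_i}(m)$ is negligible. If there is no such $m'$, apply Lemma \ref{lem:small} with $\zeta=p^{-4/L}$ and $\Lambda=p^{1/4}$. The choice of $L$ gives $\zeta^{-K-100}\le p^{\eps/8}$. This proves \eqref{eq:Sm}.

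We also need two cruder bounds. If $|m'|\le p^{3/2}$ and $V'$ is a piece of side comparable to $\delta$, then
\begin{equation}\label{eq:crude}
|I_\xi(m')|\lesssim p^2\beta,\qquad\Big|\int_{V'}e(\xi\cdot\Psi+m'\cdot u)\,d\sigma\Big|\lesssim\delta^{\kappa-15}\beta .
\end{equation}
For $|\xi|\ge p^2$ these follow from \eqref{eq:osc}, since $|m'|\le c|\xi|$. For $|\xi|\le p^2$ they are trivial. In particular $|S(m)|\lesssim p^{36}\beta$ for all $m$.

\smallskip
\noindent\textbf{Step 2: the terms $m\in\cX$.} For $m\not\equiv0\pmod p$ we have
\[
\E|\widehat{\nu_1}(m)|=\Big(\frac1p\sum_{j=0}^{p-1}|\widehat{\pi_H}(j/p)|\Big)^R\lesssim H^{-R}=p^{-n/2}.
\]
Also $\widehat{\nu_2}(m)$ is the sum of $\prod_j\widehat{\omega_H}(X_j)$ over those $X$ with $AX\equiv m\pmod p$. Each relevant $X\ne0$ satisfies this congruence with probability $p^{-n}$. So $\E|\widehat{\nu_2}(m)|\lessapprox p^{-n/2}$ for $m\not\equiv0$, and $\E|\widehat{\nu_2}(0)-1|\lessapprox p^{-n/2}$. Since $n\ge600$, it is likely that
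\[
|\widehat{\nu_i}(0)-1|+\sum_{m\in\cX\setminus\{0\}}|\widehat{\nu_i}(m)|\le p^{-36}.
\]
The terms $m\in\cX$ of \eqref{eq:expand} then sum to $S(0)+O(\beta)$.

\smallskip
\noindent\textbf{Step 3: the terms $m\notin\cX$.} The function $\sum_{m}S(m)e(-m\cdot x)$ is the periodisation of
\[
x\mapsto\sum_{Y\in\cY}c_Y\int\!\!\int\varphi_\delta(u-x-y)\,e\big(\xi\cdot\Psi(u)+(m_0+BY)\cdot u\big)\,d\sigma(u)\,d\lambda_i(y).
\]
For fixed $Y$ and $y$, the inner integral is supported, as a function of $x$, in a set of volume $O(\delta^{n-\kappa})$. It involves only one piece of side comparable to $\delta$. Fourier inversion for $\varphi_\delta$ and \eqref{eq:crude} bound it by $O(\delta^{\kappa-n-15}\beta)$. Put $G(x)=\sum_{m\notin\cX}S(m)e(-m\cdot x)$. Since $n-\kappa\le n/2-300$, we obtain
\begin{align*}
\|G\|_\infty&\lesssim p^{34}\delta^{\kappa-n-15}\beta+|\cX|p^{36}\beta\lesssim p^{n/2}\beta,\\
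\|G\|_{L^2(\R^n/\Z^n)}&\lesssim p^{34}\delta^{(\kappa-n)/2-15}\beta\lesssim p^{n/4}\beta .
\end{align*}

Define $F(x)=p^{-n/2}G(x/p)$ on $\F_p^n$. It does not depend on $A$. Each value of $\widehat F$ is a sum of the $S(m)$, $m\notin\cX$, over one residue class, and a class contains $\lessapprox1$ relevant frequencies. By \eqref{eq:Sm} and the two bounds above,
\[
\|F\|_\infty\lesssim\beta,\qquad\|\widehat F\|_\infty\lessapprox\beta,\qquad\sum|F|^2=\sum|\widehat F|^2\lessapprox p^{n/2}\beta^2 .
\]
The sum to be estimated is $\int G\,d\nu_i$, and
\[
\int G\,d\nu_1=\sum_Xp^{n/2}\pi_H^{\otimes R}(X)F(AX),\qquad
\int G\,d\nu_2=\sum_X\Big(\prod_j\widehat{\omega_H}(X_j)\Big)\widehat F(-AX).
\]
In both sums the coefficients are $O(1)$, and we may restrict to $|X_j|\le Hp^{2\gamma}$. Apply Lemma \ref{lem:bulk} with $Hp^{2\gamma}$ in place of $H$. It shows that the $L^q$ norm of each sum is $\lessapprox\beta$. So it is likely that both sums are $\lessapprox\beta$ for all $\xi$ and $m_0$.

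\smallskip
\noindent\textbf{Step 4: conclusion.} Fix $A$ for which all these likely events occur. For $|\xi|\le p^{4n/\eps}$ and $|m_0|\le p^\gamma$, \eqref{eq:S0} and Steps 2 and 3 give
\[
(1+|\xi|)^{s/2}\Big|\int e(\xi\cdot\Psi+m_0\cdot u)(g_i-1)\,d\sigma\Big|\lessapprox p^{-\eps/(2L)}+p^{\eps/8-\eps/4}.
\]
We choose $q,R,\gamma$ so that the hidden factor is $O(p^{\eps/(4L)})$. The left side then tends to $0$ uniformly. On $V_i$, the function $f$ agrees with a smooth $\Z^n$-periodic function. Its Fourier coefficients are summable, and those with $|m_0|>p^\gamma$ contribute negligibly. This proves (ii) for $|\xi|\le p^{4n/\eps}$.

For larger $\xi$, write $(g_i-1)f=\sum_ja_je(m_j\cdot u)$ on $V_i$. The expansions above give $\sum_j|a_j|(1+|m_j|)\lesssim_fp^{3n}$. Use \eqref{eq:osc} when $|m_j|\le c|\xi|$, and the trivial bound otherwise. The integral in (ii) is then $\lesssim_fp^{3n}|\xi|^{-a}\le p^{-n}|\xi|^{-s/2}$. This completes the proof. \qed

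\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

Take $d,V,\Psi$ from Propositions \ref{prop:geom} and \ref{prop:arith}. We may assume that $1<s<2$. Let $\gamma$ be the corresponding exponent. For $f\in C^\infty(\R^n)$ put
\[
[f]=\sup_\xi(1+|\xi|)^{s/2}\Big|\int e(\xi\cdot\Psi)f\,d\sigma\Big| .
\]
Let $f_0=1/\sigma(V)$. By \eqref{eq:osc} with $m=0$, we have $[f_0]<\infty$.

List all pairs of disjoint closed balls in $\R^n$ with rational centres and radii, in such a way that every pair occurs infinitely often. Suppose that a smooth function $f_{j-1}\ge0$ has been constructed, and let $(O_1,O_2)$ be the $j$th pair. Take smooth functions $\chi_1,\chi_2:\R^n\to[0,1]$ with disjoint supports and with $\chi_i=1$ near $O_i$. With $g_1,g_2$ from Proposition \ref{prop:arith} for a prime $p_j\ge j$, put
\[
f_j=f_{j-1}\,(1-\chi_1-\chi_2+\chi_1g_1+\chi_2g_2)\ge0 .
\]
Apply Proposition \ref{prop:arith}(ii) to $\chi_1f_{j-1}$ and $\chi_2f_{j-1}$. It lets us choose $p_j$ so that $[f_j-f_{j-1}]\le2^{-j-1}$.

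The masses of the measures $f_j\sigma$ lie in $[1/2,3/2]$. Let $\mu_0$ be a weak limit point of this sequence. It is supported on the compact set $\mathcal V=V\cap\bigcap_j\spt f_j$, because the supports decrease. Let $\mu$ be the image of $\mu_0$ under $\Psi$, normalised to have mass $1$. Since $\sup_j[f_j]<\infty$, we have $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-s/2}$.

Fix a pair $(O_1,O_2)$ from the list. At every stage $j$ at which it occurs, $\mathcal V\cap O_i\subseteq\spt g_i$. By Proposition \ref{prop:arith}(i), the set
\[
\{Q(u,u'):u\in\mathcal V\cap O_1,\ u'\in\mathcal V\cap O_2\}
\]
is covered by $O(p_j)$ intervals of length $O(p_j^{-1-\gamma})$. This happens for arbitrarily large $p_j$, so the set has Hausdorff dimension at most $1/(1+\gamma)$. Any two distinct points of $\mathcal V$ lie in the two balls of some pair. By countable stability, the same bound holds for $\{Q(u,u'):u,u'\in\mathcal V,\ u\ne u'\}$.

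By Proposition \ref{prop:geom}(i), every non-zero distance in $\spt\mu\subseteq\Psi(\mathcal V)$ equals $\sqrt{2-2\tau^2}$ for some $\tau\in(-1,1)$ in this set. This function of $\tau$ is locally Lipschitz on $(-1,1)$. Therefore
\[
\hd D(\spt\mu)\le\frac1{1+\gamma}<1 ,
\]
as required. \qed

\end{document}
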